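\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\title{No Paper Left Behind: Complete EF1 Reviewer Assignments Exist\\ for Any Number of Papers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair allocation when every agent must receive exactly $k$ distinct items and every item must be used a number of times that lies in a prescribed range. Reviewer assignment and course allocation are standard examples. We show that whenever these constraints can be met, they can be met by an allocation that is envy-free up to one item (EF1) and fractionally Pareto optimal. The result holds for any number of agents, for goods and for chores, and for all order-neutral submodular valuations, a class that includes the additive ones. For additive goods, it settles the question of EF1 under matroid constraints in the reviewer assignment setting, where existence was known for up to three agents. The proof combines the threshold decomposition of order-neutral valuations with a fixed-point argument, and it does not give an efficient algorithm.
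\end{abstract}

\section{Introduction}\label{sec:intro}

A conference needs $k$ reviews for each submission. No reviewer may review a paper twice, and each reviewer has a bounded workload. Papers benefit differently from different reviewers, so it is natural to ask for an assignment that is fair to the papers. The usual benchmark is \emph{envy-freeness up to one item} (EF1): if a paper prefers the panel of another paper to its own, removing one reviewer from that panel should end the preference.

Each of the two constraints on a panel is easy to handle alone. If only its size is prescribed, round robin finds an EF1 assignment. If only repetition is forbidden, the algorithm of \citet{BB18} does. Together, they form a laminar matroid constraint, and neither method applies. The picking sequences of \citet{PZ22} keep the assignment EF1, but they are guaranteed to fill every panel only when reviewers are plentiful.

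Whether a complete EF1 allocation exists under every feasible matroid constraint is a central open question in constrained fair division. \citet{CS26}, who give reviewer assignment as a motivating example, recently proved existence for laminar matroids and three agents. They leave the case of four agents open. To our knowledge, existence has been open from four papers onward even in the reviewer assignment setting.

We settle this setting for any number of papers.

\subsection{Our Results}

We consider $n$ agents, each of whom needs exactly $k$ distinct items. Every item has a lower and an upper bound on the number of agents who receive it. Agents have \emph{order-neutral submodular} valuations, a class introduced by \citet{CVZ23}. It contains additive valuations, matroid rank functions, and valuations with diminishing returns within groups of similar items.

Our main result (Theorem~\ref{thm:main}) gives a fractionally Pareto optimal allocation in which all envy toward an agent disappears when one item of her bundle is replaced. When the items are goods, this allocation is EF1. A mirror statement gives EF1 for chores.

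We draw three consequences. First, complete EF1 and fractionally Pareto optimal reviewer assignments exist whenever a complete assignment exists. Second, the matroid question has a positive answer, for every $n$, when goods come in identical copies and an agent may hold one copy of each good and $k$ goods in total. The best previous guarantee for $n\ge4$ that we know of is $\frac12$-EF1 with Pareto optimality \citep{CES25}. Third, the balanced allocation theorem of \citet{CSV26} extends from additive valuations to all order-neutral valuations.

\subsection{Our Techniques}

The proof has two ingredients.

\smallskip
\noindent\textbf{Decomposition:} \citet{CVZ23} show that for an order-neutral valuation, the number of marginal values in a set that reach a threshold $\tau$ is a matroid rank function $\beta^\tau$. They use two thresholds to compute leximin allocations when there are three marginal values. We use all thresholds at once and compare them with prices. An agent's demand then splits into independent choices, one at each price (Lemma~\ref{lem:decomposition}). It follows that if two demanded bundles have nearly the same threshold counts, a single replacement makes up their entire difference in price (Lemma~\ref{lem:swap}).

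\smallskip
\noindent\textbf{Equalizing prices:} We maximize weighted welfare and use a covering lemma to find weights at which every agent holds the cheapest bundle in some optimal allocation. This scheme comes from work on fair and efficient allocation by \citet{Mah26}, \citet{IM26} and \citet{CSV26}. The last of these papers also introduced the idea of making the prices in an agent's optimal bundles interlace. We enforce interlacing through the decomposition, by subtracting from the welfare a small multiple of the squared threshold counts. This works in the presence of copies and of non-additive valuations. To show that it works, we need a rounding that respects all thresholds together (Lemma~\ref{lem:rounding}). For additive valuations, that rounding is due to \citet{ST93} and \citet{BCKM13}.

\subsection{Related Work}

\citet{BB18} introduced EF1 under matroid constraints and proved existence for partition matroids. \citet{DFS23} treated base-orderable matroids with two agents, or with three agents who have binary valuations. For arbitrary matroids, \citet{ALRV26} proved existence for identical tri-valued valuations, and \citet{BLRT26} extended this to all identical additive valuations. Besides laminar matroids with three agents, \citet{CS26} handle transversal matroids, as well as gammoids that can be covered by about $n/2$ independent sets. Their result for three agents does not require copies to be identical, so it is not implied by ours.

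Balanced allocations, in which bundle sizes differ by at most one, were studied for monotone valuations by \citet{KSV20} with two agents and by \citet{Dup26} with three. \citet{CSV26} proved that balanced EF1 and fractionally Pareto optimal allocations exist for additive goods and any number of agents. Theirs is the result closest to ours. It corresponds to the case in which each item has a single copy, and applying it to a set of copies may give the same reviewer to a paper twice. Goods with copies, without a quota, were studied by \citet{GHLT23}.

Finally, sums of rank functions of nested matroids are known to be discretely concave \citep{Shi12}. We need a more detailed description of their demand sets, which we prove directly.

\section{Preliminaries}\label{sec:prelims}

We write $S+o$ and $S-o$ for $S\cup\{o\}$ and $S\setminus\{o\}$. For a vector $x$ indexed by items, $x(S)=\sum_{o\in S}x_o$.

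An instance has a set $N=\{1,\dots,n\}$ of \emph{agents}, a set $O$ of $m$ \emph{items}, and an integer \emph{quota} $1\le k\le m$. Each item $o$ has integer \emph{load bounds} $0\le \ell_o\le u_o$, and each agent $i$ has a \emph{valuation} $v_i:2^O\to\R$.

A \emph{bundle} is a subset of $O$ with exactly $k$ items. An \emph{allocation} is a tuple $X=(X_1,\dots,X_n)$ of bundles such that every item $o$ lies in at least $\ell_o$ and at most $u_o$ of them. Bundles of different agents may therefore overlap. We assume throughout that at least one allocation exists.

\begin{example}\label{ex:rr}
Consider three papers with $k=2$, and three reviewers $a,b,c$ who each write exactly two reviews. The papers have additive valuations, with values $(3,2,1)$, $(2,3,1)$ and $(1,2,3)$ for $(a,b,c)$. In round robin, the papers first pick $a$, $b$ and $c$. The first paper then picks $b$ and the second picks $a$. Only $c$ is left for the third paper, which already has her.

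Nor can we split the six reviews into two categories of three and give each paper one review from each. Since three is odd, every such split puts the two reviews of some reviewer in different categories.
\end{example}

\subsection{Valuation Functions}

Let $\Delta_v(S,o)=v(S+o)-v(S)$ denote the marginal value of an item $o\notin S$. A function $v$ with $v(\emptyset)=0$ is \emph{submodular} if $\Delta_v(S,o)\ge\Delta_v(T,o)$ whenever $S\subseteq T$ and $o\notin T$. Adding the items of a set $S$ one at a time, starting from $\emptyset$, produces $|S|$ marginal values whose sum is $v(S)$.

\begin{definition}[Order-neutral \citep{CVZ23}]
A submodular function is \emph{order-neutral} (ONSUB) if, for every set $S$, the multiset of these $|S|$ marginal values does not depend on the order in which the items are added.
\end{definition}

Additive functions and matroid rank functions are ONSUB. So is $v(S)=\sum_{G}\varphi_G(|S\cap G|)$, where $G$ ranges over the parts of a partition of $O$ and each $\varphi_G$ is concave with $\varphi_G(0)=0$. Non-negative multiples of ONSUB functions are ONSUB.

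For an ONSUB function $v$ and $\tau\in\R$, let $\beta^\tau(S)$ be the number of marginal values in the multiset of $S$ that are at least $\tau$. We call these numbers \emph{threshold counts}, and we write $\beta_i^\tau$ for those of $v_i$.

\begin{lemma}[\citet{CVZ23}]\label{lem:threshold}
The function $\beta^\tau$ is a matroid rank function. For $o\notin S$, we have $\Delta_{\beta^\tau}(S,o)=1$ if $\Delta_v(S,o)\ge\tau$, and $\Delta_{\beta^\tau}(S,o)=0$ otherwise.
\end{lemma}
\begin{proof}
For the second claim, compute the multiset of $S+o$ by adding $o$ last. Thus $\beta^\tau$ has marginal values in $\{0,1\}$, and it inherits submodularity from $v$.
\end{proof}

\subsection{Fairness and Efficiency Objectives}

The items are \emph{goods} if all marginal values are non-negative, and \emph{chores} if all are non-positive.

\smallskip
\noindent\textbf{EF1:} An allocation $X$ of goods is EF1 if for all $i,j\in N$ there is $o\in X_j$ with $v_i(X_i)\ge v_i(X_j-o)$. An allocation of chores is EF1 if for all $i,j\in N$ there is $o\in X_i$ with $v_i(X_i-o)\ge v_i(X_j)$. These are the usual definitions, with the copies of an item regarded as separate objects.

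\smallskip
\noindent\textbf{Fractional Pareto optimality (fPO):} An allocation $X$ is fPO if no lottery over allocations gives every agent $i$ expected utility at least $v_i(X_i)$ and gives some agent strictly more.

\smallskip
For weights $w$ in the simplex $\cW=\{w\in\R^N_{\ge0}:\sum_i w_i=1\}$, define
\[
W_w(X)=\sum_{i\in N}w_iv_i(X_i),\qquad \OPT(w)=\max_X W_w(X).
\]
If all weights are positive, every allocation that maximizes $W_w$ is fPO.

\subsection{Polyhedral and Topological Tools}

An \emph{integral g-polymatroid} on a finite set $V$ is a polytope of the form
\[
\{x\in\R^V: a(A)\le x(A)\le b(A)\text{ for all }A\subseteq V\}.
\]
Here $a$ is supermodular, $b$ is submodular, both are integer-valued and vanish on $\emptyset$, and
\begin{equation}\label{eq:cross}
b(A)-b(A\setminus B)\ \ge\ a(B)-a(B\setminus A)\qquad\text{for all }A,B\subseteq V.
\end{equation}
The unit cube is an example. We use three classical results.

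\begin{theorem}[\citet{FT88}]\label{thm:gpoly}
The product of integral g-polymatroids on disjoint sets is an integral g-polymatroid. So is any non-empty intersection of an integral g-polymatroid on $V$ with $\{x:\alpha\le x(V)\le\alpha'\}$, for integers $\alpha,\alpha'$. The intersection of two integral g-polymatroids on the same set has only integer vertices.
\end{theorem}

\begin{theorem}[\citet{Hof52}]\label{thm:hoffman}
For every matrix $M$ there is a constant $C$ with the following property. If $Mz\le b$ and the set $\{z':Mz'\le b'\}$ is non-empty, then this set contains a point within distance $C\|b-b'\|$ of $z$.
\end{theorem}

\begin{theorem}[\citet{Sca67}, \citet{KKM29}]\label{thm:kkm}
Closed sets $C_1,\dots,C_n\subseteq\cW$ have a common point if either of the following holds:
\begin{enumerate}[(i)]
\item they cover $\cW$, and each $C_j$ contains every $w$ with $w_j=0$;
\item every $w\in\cW$ lies in $C_j$ for some $j$ with $w_j>0$.
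\end{enumerate}
\end{theorem}

\section{Understanding Demand Under ONSUB Valuations}\label{sec:demand}

In this section we fix an ONSUB function $v$ and prices $p\in\R^O$, which may be negative. Let $O_t$, $O_{<t}$ and $O_{\ge t}$ be the sets of items whose price is equal to, less than, and at least $t$. For each price $t$, fix a number $t^+>t$ that is smaller than every price and every marginal value of $v$ exceeding $t$.

We first describe the choice that an agent faces at a single price. Let $\cD_t$ be the family of sets $A\subseteq O_t$ such that
\begin{enumerate}[(D1)]
\item $\Delta_v(O_{<t}\cup(A-o),o)\ge t$ for every $o\in A$, and
\item $\Delta_v(O_{<t}\cup A,o)\le t$ for every $o\in O_t\setminus A$.
\end{enumerate}

\begin{lemma}\label{lem:level}
The family $\cD_t$ is non-empty, and the incidence vectors of its members are the integer points of an integral g-polymatroid. Moreover, let $A,A'\in\cD_t$. If $|A|<|A'|$, then $A+o\in\cD_t$ for some $o\in O_t\setminus A$. If $|A|>|A'|$, then $A-o\in\cD_t$ for some $o\in A$.
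\end{lemma}
\begin{proof}
Define two matroid rank functions on $O_t$ by
\[
r_1(A)=\beta^t(O_{<t}\cup A)-\beta^t(O_{<t}),\qquad
r_2(A)=\beta^{t^+}(O_{<t}\cup A)-\beta^{t^+}(O_{<t}).
\]
By Lemma~\ref{lem:threshold}, (D1) says that $A$ is independent for $r_1$, and (D2) says that $A$ is spanning for $r_2$. The same lemma shows that each marginal value of $r_2$ is at most the corresponding marginal value of $r_1$. Hence every basis for $r_1$ belongs to $\cD_t$.

Put $b=r_1$ and $a(A)=r_2(O_t)-r_2(O_t\setminus A)$. The left side of \eqref{eq:cross} is the gain in $r_1$ from adding $A\cap B$ to $A\setminus B$. The right side is the gain in $r_2$ from adding $A\cap B$ to the larger set $O_t\setminus B$. So \eqref{eq:cross} holds. The integer points of the resulting g-polymatroid are $0$--$1$ vectors. For such vectors, the upper bounds express independence for $r_1$, and the lower bounds express spanning for $r_2$.

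If $|A|<|A'|$, matroid augmentation gives an item $o$ such that $A+o$ is independent for $r_1$, and this set is still spanning for $r_2$. If $|A|>|A'|$, then $|A|>r_2(O_t)$, so $A-o$ is spanning for some $o\in A$, and this set is still independent.
\end{proof}

Our next lemma shows that the choices at different prices do not interact. It is the place where we need order-neutrality.

\begin{lemma}[Decomposition]\label{lem:decomposition}
A set $S$ maximizes $v(S)-p(S)$ over all subsets of $O$ if and only if $S\cap O_t\in\cD_t$ for every price $t$. Every such set satisfies
\begin{equation}\label{eq:counts}
\beta^\tau(S)=\beta^\tau(O_{<\tau})+|S\cap O_{\ge\tau}|\qquad\text{for all }\tau\in\R.
\end{equation}
\end{lemma}
\begin{proof}
Compare the $|S|$ marginal values of a set $S$ with its $|S|$ prices. For two lists of equal length, the difference of their sums is the integral over $\tau$ of the difference of their numbers of entries that are at least $\tau$. Therefore
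\[
v(S)-p(S)=\int_{-\infty}^{\infty}\big(\beta^\tau(S)-|S\cap O_{\ge\tau}|\big)\,d\tau .
\]
Since $\beta^\tau$ is a rank function,
\begin{equation}\label{eq:chain}
\beta^\tau(S)-|S\cap O_{\ge\tau}|\ \le\ \beta^\tau(S\cap O_{<\tau})\ \le\ \beta^\tau(O_{<\tau}).
\end{equation}
Call $S$ \emph{tight} if both inequalities are equalities for every $\tau$; this is the same as \eqref{eq:counts}. The three expressions in \eqref{eq:chain} are left-continuous step functions of $\tau$ that vanish when $|\tau|$ is large, and the last does not depend on $S$. So if some set is tight, the maximizers are exactly the tight sets. As each $\cD_t$ is non-empty, it remains to show that $S$ is tight if and only if $S_t=S\cap O_t$ lies in $\cD_t$ for all $t$.

\smallskip
\noindent\textbf{Part 1:} Assume $S_t\in\cD_t$ for all $t$, and fix $\tau$. For a price $t<\tau$, (D2) shows that $O_{<t}\cup S_t$ spans $O_t$ in the matroid of $\beta^\tau$. By induction over the prices in increasing order, $S\cap O_{<\tau}$ spans $O_{<\tau}$. This gives the second equality in \eqref{eq:chain}.

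Now add the items of $S\cap O_{\ge\tau}$ to $S\cap O_{<\tau}$ in increasing order of price. When an item $o\in S_t$ is added, the current set is contained in $O_{<t}\cup(S_t-o)$. By (D1) and submodularity, the marginal value of $o$ is at least $t\ge\tau$. Each addition thus raises $\beta^\tau$ by one, which gives the first equality.

\smallskip
\noindent\textbf{Part 2:} Assume $S$ is tight, and fix a price $t$. Taking $\tau=t$ gives
\[
\beta^t(O_{<t}\cup S)\ \ge\ \beta^t(S)\ =\ \beta^t(O_{<t})+|S\cap O_{\ge t}|.
\]
So when the items of $S\cap O_{\ge t}$ are added to $O_{<t}$, in any order, each raises $\beta^t$ by one. For $o\in S_t$, adding $S_t-o$ first and $o$ next proves (D1).

Taking $\tau=t^+$ shows that $S\cap(O_{<t}\cup O_t)$ spans $O_{<t}\cup O_t$ in the matroid of $\beta^{t^+}$. So does the larger set $O_{<t}\cup S_t$, and this is (D2).
\end{proof}

We now impose the quota. Let $\cB(v,p)$ be the family of bundles that maximize $v(S)-p(S)$ among all bundles. We call them \emph{demanded}.

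\begin{lemma}\label{lem:bundles}
There are a number $q$ and families $\cD'_t$ of subsets of $O_t$, each with the properties in Lemma~\ref{lem:level}, such that:
\begin{enumerate}[(a)]
\item a bundle $S$ is demanded if and only if $S\cap O_t\in\cD'_t$ for every price $t$;
\item for each $\tau$, the number $\beta^\tau(S)-|S\cap O_{\ge\tau-q}|$ is the same for all demanded bundles $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add a number $q$ to every price, and consider the maximizers of $v(S)-p(S)-q|S|$ over all subsets of $O$. By Lemmas~\ref{lem:level} and~\ref{lem:decomposition}, their sizes form an interval of integers. For very negative $q$ the only maximizer is $O$, and for very large $q$ it is $\emptyset$.

Let $q$ be the supremum of the shifts at which some maximizer has size at least $k$. Each set is a maximizer on a closed set of shifts. So at $q$ there is a maximizer of size at least $k$ and one of size less than $k$. There is then one of size exactly $k$. Since the shift costs every bundle the same amount, the demanded bundles are precisely the maximizers of size $k$. Both claims follow from Lemma~\ref{lem:decomposition} applied to the shifted prices.
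\end{proof}

Say that bundles $S$ and $S'$ are \emph{close} for $v$ if $|\beta^\tau(S)-\beta^\tau(S')|\le1$ for all $\tau$. Close bundles can differ in many items. When both are demanded, however, one replacement is enough to cover the difference in their prices.

\begin{lemma}[Single replacement]\label{lem:swap}
Let $S,S'\in\cB(v,p)$ be close for $v$. Then there are $S^-,S^+\in\cB(v,p)$ with $|S\setminus S^-|\le1$, $|S\setminus S^+|\le1$ and
\[
p(S^-)\le p(S')\le p(S^+).
\]
\end{lemma}
\begin{proof}
Put $d(t)=|S\cap O_{\ge t}|-|S'\cap O_{\ge t}|$ for real $t$. By Lemma~\ref{lem:bundles}(b), $d(t)=\beta^{t+q}(S)-\beta^{t+q}(S')$, so $d(t)\in\{-1,0,1\}$. Since $|S|=|S'|$, we have $p(S)-p(S')=\int d(t)\,dt$.

If $p(S)\le p(S')$, take $S^-=S$. Otherwise $\{t:d(t)=1\}$ is a non-empty finite union of intervals, each open on the left and closed on the right, whose endpoints are prices. Let $t_0<t_1$ be its infimum and supremum. Then
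\[
p(S)-p(S')\le t_1-t_0 .
\]
As $t$ passes a price, $d$ decreases by $|S\cap O_t|-|S'\cap O_t|$. The function $d$ increases just after $t_0$ and decreases just after $t_1$. Hence $S$ has fewer items than $S'$ at price $t_0$, and more at price $t_1$. By Lemmas~\ref{lem:level} and~\ref{lem:bundles}(a), we can remove from $S$ an item of price $t_1$ and add one of price $t_0$ so that the result $S^-$ is demanded. Its price is $p(S)-(t_1-t_0)\le p(S')$.

If $p(S)\ge p(S')$, take $S^+=S$. Otherwise let $t_0<t_1$ be the infimum and supremum of $\{t:d(t)=-1\}$. Now $p(S')-p(S)\le t_1-t_0$, and $S$ has more items than $S'$ at price $t_0$ and fewer at price $t_1$. Remove an item of price $t_0$ and add one of price $t_1$ to obtain $S^+$.
\end{proof}

\section{Understanding Welfare-Maximizing Allocations}\label{sec:welfare}

We turn from one agent to all of them. Our first result converts random demanded bundles into a random allocation in which no threshold count varies by more than one.

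\begin{lemma}[Rounding]\label{lem:rounding}
Let $f_1,\dots,f_n$ be ONSUB functions with threshold counts $\gamma_1^\tau,\dots,\gamma_n^\tau$, and let $p\in\R^O$. For each $i$, let $Z_i$ be a random member of $\cB(f_i,p)$. Suppose that $\ell_o\le\sum_i\Pr[o\in Z_i]\le u_o$ for every item $o$. Then there is a random allocation $Y$ such that, for all $i$ and $\tau$:
\begin{enumerate}[(a)]
\item $\E f_i(Y_i)=\E f_i(Z_i)$ and $\E\gamma_i^\tau(Y_i)=\E\gamma_i^\tau(Z_i)$;
\item $\gamma_i^\tau(Y_i)$ always equals the floor or the ceiling of $\E\gamma_i^\tau(Z_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_{i,o}=\Pr[o\in Z_i]$, and write $x_i$ for the row of agent $i$. We construct two integral g-polymatroids on $N\times O$ that contain $x$.

Fix $i$, and take the families $\cD'_t$ that Lemma~\ref{lem:bundles} gives for $f_i$. Go through the prices in decreasing order. At price $t$, take the product of the polytope built so far with the g-polymatroid of $\cD'_t$. This is a polytope on $O_{\ge t}$. Intersect it with the constraint
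\begin{equation}\label{eq:plank}
\lfloor x_i(O_{\ge t})\rfloor\le y(O_{\ge t})\le\lceil x_i(O_{\ge t})\rceil .
\end{equation}
At each stage the polytope contains the corresponding part of $x_i$, so it is an integral g-polymatroid by Theorem~\ref{thm:gpoly}. The final constraint is $y(O)=k$. By Lemma~\ref{lem:bundles}(a), the integer points of the final polytope are demanded bundles. Let $P$ be the product of these polytopes over all agents.

Let $P'$ be the product, over all items $o$, of the polytopes $\{y\in[0,1]^N:\ell_o\le y(N)\le u_o\}$. It is also an integral g-polymatroid containing $x$.

By Theorem~\ref{thm:gpoly}, $x$ is a convex combination of integer points of $P\cap P'$. This gives a random allocation $Y$ with $\Pr[o\in Y_i]=x_{i,o}$, in which every $Y_i$ is demanded and satisfies \eqref{eq:plank}. On $\cB(f_i,p)$, the function $f_i(S)$ equals $p(S)$ plus a constant. By Lemma~\ref{lem:bundles}(b), $\gamma_i^\tau(S)$ equals $|S\cap O_{\ge t}|$ plus an integer constant, for a suitable real $t$. The set $O_{\ge t}$ is empty or appears in \eqref{eq:plank}. Both claims follow.
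\end{proof}

Next, we show that welfare-maximizing allocations are supported by prices that depend continuously on the weights. Define
\[
Q_i(w,p)=\max_{|S|=k}\big(w_iv_i(S)-p(S)\big).
\]

\begin{lemma}[Prices]\label{lem:prices}
There is a continuous map $w\mapsto p^w$ from $\cW$ to $\R^O$ such that every allocation $X$ and every agent $i$ satisfy
\begin{equation}\label{eq:loss}
Q_i(w,p^w)-\big(w_iv_i(X_i)-p^w(X_i)\big)\ \le\ \OPT(w)-W_w(X).
\end{equation}
In particular, if $X$ maximizes $W_w$, then $X_i\in\cB(w_iv_i,p^w)$ for every $i$.
\end{lemma}
\begin{proof}
Consider the linear program that chooses a random bundle $Z_i$ for each agent so as to maximize $\sum_iw_i\E v_i(Z_i)$, subject to $\ell_o\le\sum_i\Pr[o\in Z_i]\le u_o$ for all $o$. Its dual minimizes
\[
L_w(p)=\sum_{i\in N}Q_i(w,p)+\sum_{o\in O}\max\{\ell_op_o,\,u_op_o\}
\]
over $p\in\R^O$. Take optimal solutions of both. By complementary slackness, each $Z_i$ is supported on $\cB(w_iv_i,p)$. Lemma~\ref{lem:rounding} with $f_i=w_iv_i$ gives a random allocation with the same expected welfare. Hence $\min_pL_w(p)=\OPT(w)$.

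Let $p$ minimize $L_w$, and let $X$ be an allocation. The load bounds give $\sum_ip(X_i)\le\sum_o\max\{\ell_op_o,u_op_o\}$. Therefore
\[
\sum_{i\in N}\Big(Q_i(w,p)-\big(w_iv_i(X_i)-p(X_i)\big)\Big)\ \le\ L_w(p)-W_w(X)\ =\ \OPT(w)-W_w(X).
\]
Every term on the left is non-negative, so \eqref{eq:loss} holds for any minimizer $p$.

It remains to choose a minimizer continuously. Let $\Pi(w)$ be the set of triples $z=(p,Q,y)\in\R^O\times\R^N\times\R^O$ that satisfy, for all agents $i$, bundles $S$ and items $o$,
\[
Q_i+p(S)\ge w_iv_i(S),\qquad y_o\ge\ell_op_o,\qquad y_o\ge u_op_o,\qquad \sum_iQ_i+\sum_oy_o\le\OPT(w).
\]
This polyhedron is non-empty, and the first component of each of its points minimizes $L_w$. Its matrix is fixed, and its right-hand side is continuous in $w$.

Let $z(w)$ be the unique point of $\Pi(w)$ with the least Euclidean norm. If $w^r\to w$, Theorem~\ref{thm:hoffman} gives $\limsup_r\|z(w^r)\|\le\|z(w)\|$. Every limit point of the bounded sequence $z(w^r)$ lies in $\Pi(w)$, so it equals $z(w)$. Thus $z$ is continuous, and we let $p^w$ be its first component.
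\end{proof}

\section{Fair and Efficient Allocations with ONSUB Valuations}\label{sec:main}

We can now state our main result. It places no restriction on the signs of the marginal values.

\begin{theorem}\label{thm:main}
Suppose that all agents have ONSUB valuations.
\begin{enumerate}[(a)]
\item There are an fPO allocation $X$ and bundles $S_1,\dots,S_n$ such that $|X_j\setminus S_j|\le1$ and $v_i(X_i)\ge v_i(S_j)$ for all $i,j\in N$.
\item There are an fPO allocation $X$ and bundles $S_1,\dots,S_n$ such that $|X_i\setminus S_i|\le1$ and $v_i(S_i)\ge v_i(X_j)$ for all $i,j\in N$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first find weights and a family of optimal allocations in which every agent gets a turn at holding the cheapest bundle. We then show that each agent's bundles in this family are close. Finally, we select one allocation from the family. For part (b), the most expensive bundle takes the place of the cheapest.

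Fix $\delta>0$ no larger than any positive difference $v_i(S)-v_i(T)$, where $i\in N$ and $S,T\subseteq O$. The \emph{score} of agent $i$ in allocation $X$ at weights $w$ is
\[
\pi_i(w,X)=p^w(X_i)+\delta w_i .
\]
The term $\delta w_i$ will keep all weights positive. Let $T_i$ be the finite set of marginal values of $v_i$, and define the penalty
\[
\Psi(X)=\sum_{i\in N}\sum_{\tau\in T_i}\beta_i^\tau(X_i)^2 .
\]
Let $\Psi_{\max}$ be its largest value. For $\varepsilon>0$, let $F_\varepsilon(w)$ be the set of allocations that maximize $W_w-\varepsilon\Psi$. Since $\Psi\ge0$,
\begin{equation}\label{eq:near}
W_w(X)\ge\OPT(w)-\varepsilon\Psi_{\max}\qquad\text{for all }X\in F_\varepsilon(w).
\end{equation}

\subsection{Step 1: Choosing the Weights}

\begin{lemma}\label{lem:weights}
There are $w^*,\hat w\in\cW$ and $\varepsilon>0$ such that the family $\cA=F_\varepsilon(\hat w)$ has the following properties:
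\begin{enumerate}[(i)]
\item every allocation in $\cA$ maximizes $W_{w^*}$;
\item for every agent $j$, there is $A^j\in\cA$ with $\pi_j(w^*,A^j)=\min_i\pi_i(w^*,A^j)$;
\item all entries of $w^*$ are positive.
\end{enumerate}
The same holds, for possibly different $w^*,\hat w,\varepsilon$, with $\max$ in place of $\min$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ with $\varepsilon\Psi_{\max}<\delta/n$. We begin by defining a closed set $C_j\subseteq\cW$ for each agent and finding a common point.

\smallskip
\noindent\textbf{Minimum:} Let $C_j$ consist of all $w$ such that either $w_j=0$, or $j$ has the least score at $w$ in some allocation of $F_\varepsilon(w)$. There are finitely many allocations and the scores are continuous in $w$, so $C_j$ is closed. Some agent has the least score in any allocation, so the sets cover $\cW$. Theorem~\ref{thm:kkm}(i) gives a common point.

\smallskip
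\noindent\textbf{Maximum:} Let $C_j$ consist of all $w$ such that $j$ has the greatest score at $w$ in some allocation of $F_\varepsilon(w)$. These sets are closed as well. Take any $w\in\cW$ and $X\in F_\varepsilon(w)$, and an agent $i$ with $w_i\ge1/n$. If $w_j=0$, then \eqref{eq:loss} and \eqref{eq:near} give
\[
\pi_j(w,X)=p^w(X_j)\le\min_{|S|=k}p^w(S)+\varepsilon\Psi_{\max}<p^w(X_i)+\delta w_i=\pi_i(w,X).
\]
So an agent with the greatest score has positive weight. Theorem~\ref{thm:kkm}(ii) gives a common point.

\smallskip
In either case, take a sequence $\varepsilon_r\to0$ with corresponding common points $w^r$. After passing to a subsequence, we may assume that $w^r\to w^*$ and that $F_{\varepsilon_r}(w^r)$ is one fixed family $\cA$. We may also assume that for each $j$, one of the following holds for all $r$: a fixed allocation $A^j\in\cA$ witnesses $w^r\in C_j$, or (in the minimum case only) $w^r_j=0$. Let $\hat w$ and $\varepsilon$ be any one term of the subsequence.

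Taking limits in \eqref{eq:near} proves (i). By Lemma~\ref{lem:prices}, an agent with $w^*_j=0$ therefore holds a cheapest possible bundle at the prices $p^{w^*}$, in every allocation of $\cA$. Hence, for every agent $i$ and every $A\in\cA$,
\begin{equation}\label{eq:zero}
w_j^*=0\quad\Longrightarrow\quad\pi_j(w^*,A)\le\pi_i(w^*,A)-\delta w_i^* .
\end{equation}

If $j$ has a fixed witness $A^j$, then (ii) follows from the continuity of the scores. Otherwise we are in the minimum case with $w_j^*=0$, and \eqref{eq:zero} shows that any allocation in $\cA$ serves as $A^j$.

For (iii), suppose that $w_j^*=0$, and pick $i$ with $w_i^*>0$. By \eqref{eq:zero}, agent $j$ has a strictly smaller score than $i$ throughout $\cA$. Then $i$ never has the least score and $j$ never has the greatest. This contradicts (ii) in both cases.
\end{proof}

For the rest of the section, fix $w^*$, $\hat w$, $\varepsilon$ and $\cA$ as in either version of the lemma. Write $p=p^{w^*}$, $\pi_i(X)=\pi_i(w^*,X)$ and $\cB_i=\cB(w_i^*v_i,p)$. By Lemma~\ref{lem:prices}, $A_i\in\cB_i$ for all $A\in\cA$. Since $w_i^*>0$, the threshold counts of $w_i^*v_i$ are those of $v_i$ with the thresholds rescaled. In particular, bundles are close for one of these valuations if and only if they are close for the other.

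\subsection{Step 2: Optimal Bundles Are Close}

\begin{lemma}\label{lem:close}
For all $A,A'\in\cA$ and all $i\in N$, the bundles $A_i$ and $A'_i$ are close for $v_i$.
\end{lemma}
\begin{proof}
Let $Z$ be $A$ or $A'$, each with probability $\frac12$. Apply Lemma~\ref{lem:rounding} with $f_i=w_i^*v_i$ to obtain a random allocation $Y$. All entries of $w^*$ are positive, so $\E v_i(Y_i)=\E v_i(Z_i)$ for every $i$. Hence $\E W_{\hat w}(Y)=\E W_{\hat w}(Z)$.

Fix $i$ and $\tau\in T_i$, and let $g=|\beta_i^\tau(A_i)-\beta_i^\tau(A'_i)|$. The variables $\beta_i^\tau(Y_i)$ and $\beta_i^\tau(Z_i)$ have the same mean. The variance of the second is $g^2/4$. By Lemma~\ref{lem:rounding}(b), the variance of the first is $0$ if $g$ is even and $\frac14$ if $g$ is odd. Therefore
\[
\E\big[\beta_i^\tau(Y_i)^2\big]\le\E\big[\beta_i^\tau(Z_i)^2\big],
\]
and the inequality is strict when $g\ge2$.

Suppose that $g\ge2$ for some $i$ and some $\tau\in T_i$. Then $\E\Psi(Y)<\E\Psi(Z)$. Some outcome of $Y$ thus has a larger value of $W_{\hat w}-\varepsilon\Psi$ than $A$ and $A'$, contradicting $A,A'\in F_\varepsilon(\hat w)$. So $g\le1$ for all $i$ and all $\tau\in T_i$. For any other $\tau$, the function $\beta_i^\tau$ is identically zero or equals $\beta_i^{\tau'}$ for some $\tau'\in T_i$.
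\end{proof}

\subsection{Step 3: Selecting the Allocation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every allocation in $\cA$ maximizes $W_{w^*}$, and $w^*$ is positive. All of these allocations are therefore fPO.

\smallskip
\noindent\textbf{Part (a):} Use the minimum version of Lemma~\ref{lem:weights}. Choose $X\in\cA$ to maximize $\min_i\pi_i(X)$, and call this value $\theta$. For every agent $j$,
\[
\pi_j(A^j)=\min_i\pi_i(A^j)\le\theta .
\]
The bundles $X_j$ and $A^j_j$ lie in $\cB_j$, and they are close by Lemma~\ref{lem:close}. Lemma~\ref{lem:swap} gives a bundle $S_j$ with $|X_j\setminus S_j|\le1$ and
\[
p(S_j)\le p(A^j_j)\le\theta-\delta w_j^* .
\]
Now take any agent $i$. We have $p(X_i)\ge\theta-\delta w_i^*$. Since $X_i\in\cB_i$ and $S_j$ is a bundle,
\[
w_i^*\big(v_i(S_j)-v_i(X_i)\big)\ \le\ p(S_j)-p(X_i)\ \le\ \delta w_i^*-\delta w_j^*\ <\ \delta w_i^* .
\]
Thus $v_i(S_j)-v_i(X_i)<\delta$. By our choice of $\delta$, this means $v_i(S_j)\le v_i(X_i)$.

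\smallskip
\noindent\textbf{Part (b):} Use the maximum version of Lemma~\ref{lem:weights}. Choose $X\in\cA$ to minimize $\max_j\pi_j(X)$, and call this value $\theta$. Then $\pi_i(A^i)\ge\theta$ for every agent $i$. Lemmas~\ref{lem:close} and~\ref{lem:swap} give $S_i\in\cB_i$ with $|X_i\setminus S_i|\le1$ and
\[
p(S_i)\ge p(A^i_i)\ge\theta-\delta w_i^* .
\]
For any agent $j$ we have $p(X_j)\le\theta-\delta w_j^*$. Since $S_i\in\cB_i$,
\[
w_i^*\big(v_i(X_j)-v_i(S_i)\big)\ \le\ p(X_j)-p(S_i)\ \le\ \delta w_i^*-\delta w_j^*\ <\ \delta w_i^* .
\]
As before, $v_i(X_j)\le v_i(S_i)$.
\end{proof}

\section{Consequences of the Main Theorem}\label{sec:consequences}

\subsection{Reviewer Assignment}

\begin{corollary}\label{cor:ef1}
Suppose that agents have ONSUB valuations and that the items are all goods or all chores. If an allocation exists, then an EF1 and fPO allocation exists.
\end{corollary}
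\begin{proof}
For goods, take $X$ from Theorem~\ref{thm:main}(a), and choose $o_j\in X_j$ with $X_j-o_j\subseteq S_j$. By monotonicity, $v_i(X_j-o_j)\le v_i(S_j)\le v_i(X_i)$ for all $i$ and $j$.

For chores, take $X$ from Theorem~\ref{thm:main}(b), and choose $o_i\in X_i$ with $X_i-o_i\subseteq S_i$. Then $v_i(X_i-o_i)\ge v_i(S_i)\ge v_i(X_j)$ for all $i$ and $j$.
\end{proof}

With papers as agents and reviewers as goods, this is the result announced in the title. It holds for arbitrary lower and upper bounds on the reviewers' workloads. The proof also shows that one reviewer in each panel accounts for the envy of all other papers at once.

With reviewers as agents and papers as chores, the corollary gives an assignment that is fair to reviewers who have equal workloads. Here each paper may require its own number of reviews.

\subsection{Laminar Matroid Constraints}

Suppose that good $o$ has $c_o$ identical copies. A set of copies is \emph{feasible} if it has at most one copy of each good and at most $k$ copies in total. These sets form a laminar matroid. A \emph{complete feasible allocation} is a partition of all the copies into $n$ feasible sets. For such allocations, EF1 requires nothing toward an agent whose set is empty.

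\begin{corollary}\label{cor:laminar}
For any number of agents with additive (or monotone ONSUB) valuations over the goods, if a complete feasible allocation exists, then there is one that is EF1 and fPO among complete feasible allocations.
\end{corollary}
\begin{proof}
Set $\ell_o=u_o=c_o$. Add $nk-\sum_oc_o\ge0$ new items, each with both load bounds equal to $1$ and with marginal value always $0$. The valuations remain ONSUB.

Every complete feasible allocation can be padded with the new items to an allocation with quota $k$. Conversely, deleting the new items from such an allocation leaves a complete feasible allocation. Neither operation changes any value. Apply Corollary~\ref{cor:ef1} and delete the new items. If the item removed in an EF1 comparison is new, then there was no envy in that comparison.
\end{proof}

\subsection{Balanced Allocations}

\begin{corollary}\label{cor:balanced}
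For any number of agents with ONSUB valuations over goods, or over chores, there is a partition of the items into $n$ sets that is balanced, EF1, and fPO among balanced partitions.
\end{corollary}
\begin{proof}
Let $k=\lceil m/n\rceil$, and give every item both load bounds equal to $1$. Add one item with marginal value always $0$ and both load bounds equal to $nk-m$. No agent can hold it twice, so allocations correspond exactly to balanced partitions. Conclude as in Corollary~\ref{cor:laminar}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Each of the main assumptions in Corollary~\ref{cor:ef1} is needed.

Order-neutrality cannot be weakened to submodularity. \citet{MS26} give two agents with submodular valuations for whom no EF1 allocation of goods is Pareto optimal. Such an instance fits our model once we set $k=m$ and pad with items of value zero.

If goods and chores are mixed, removing a single item may not be enough. Take two agents with $k=1$, one item that both value at $1$, and one that both value at $-1$. The agent with the chore remains envious after either item is removed. Theorem~\ref{thm:main}, which replaces an item, still applies.

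Finally, the feasible bundles must be the same for all agents. Take two papers with $k=2$ and four reviewers who write one review each. Both papers value two of the reviewers at $1$ and the others at $0$. If the first paper has a conflict of interest with both reviewers of value $0$, the second paper must receive them, and it envies the first by two.

\section{Conclusions and Future Work}

We have shown that exact quotas, distinctness and load bounds are always compatible with EF1 and fractional Pareto optimality, for any number of agents with order-neutral valuations. The threshold decomposition makes this possible: it turns a bound on threshold counts into a bound of one replacement.

Two questions remain. Our proof relies on a covering lemma, and we do not know whether a complete EF1 reviewer assignment can be found in polynomial time, even if efficiency is dropped. We also do not settle the EF1 question for general laminar matroids. If the constraints are nested more deeply, or if mutually exclusive items have different values, an agent may have several independent choices among her demanded bundles, and Lemma~\ref{lem:swap} no longer applies.

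\end{document}
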